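\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\sca}[2]{\langle #1,\,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Local perturbations of the surface measure:\\ a short proof of Plakhov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Plakhov proved that a part of a convex surface in $\RR^3$ satisfying a tangency condition and a curvature bound can be deformed so that the surface measure runs along a line segment centered at the original measure, and that the directions of such segments fill an infinite-dimensional space. We give a short proof of this theorem. The deformed body is written as a signed Minkowski combination of nested cap bodies. Its surface measure is then found by bilinearity, and its convexity follows from one second-order estimate of the support function.
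\end{abstract}

\begin{quote}{\small {\bf Key words and phrases:}
convex bodies, surface measure, mixed area measure, cap bodies, Newton's problem of minimal resistance.}
\end{quote}

\section{Motivation}

Newton's problem of minimal resistance was posed for nonsymmetric convex bodies by Buttazzo and Kawohl \cite{BK}. In the more general setting of Buttazzo and Guasoni \cite{BG}, one is given a continuous function $f$ on $S^2$ and two convex sets $D_1 \subset D_2$, and minimizes
$$
F(C) = \int_{\pl C} f(n_\xi)\, d\mathcal{H}^2(\xi)
$$
over convex bodies $D_1 \subset C \subset D_2$, where $n_\xi$ is the outer unit normal at $\xi$. Carlier and Lachand-Robert \cite{CLR} exploited the fact that $F$ depends linearly on the surface measure of $C$.

Consequently, if the measure of a minimizer is the midpoint of a segment of admissible measures, then the whole segment consists of minimizers. To respect the constraints, one looks for segments along which only a prescribed part of $\pl C$ moves. They were constructed by Plakhov \cite{P19}, and the purpose of this note is to give a simpler proof of his theorem.

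\section{Surface measures and support functions}\label{s facts}

A {\it convex body} is a compact convex subset of $\RR^3$ with nonempty interior. The {\it surface measure} $\nu_A$ of a convex body $A$ is the image on $S^2$ of the area on $\pl A$ under the map $\xi \mapsto n_\xi$. It is invariant under translations of $A$, and $\nu_{2A} = 4\nu_A$. The {\it support function} of $A$ is $h_A(n) = \max_{\xi \in A} \sca{n}{\xi}$, $n \in \RR^3$.

We use four textbook facts, none of which requires any smoothness; see \cite{Sch}, Sections 1.7--1.8, 4.2, 5.1 and 8.1, respectively.

\begin{itemize}
\item[(S1)] Every convex, positively homogeneous function on $\RR^3$ is the support function of a unique nonempty compact convex set. Minkowski addition of sets corresponds to addition of support functions, and Hausdorff convergence corresponds to uniform convergence on $S^2$.

\item[(S2)] If $A$, $L$, $A \cup L$ and $A \cap L$ are convex bodies, then $\nu_A + \nu_L = \nu_{A \cup L} + \nu_{A \cap L}$.

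\item[(S3)] The {\it mixed area measure}
$$
S(A,L) = \tfrac12\, (\nu_{A+L} - \nu_A - \nu_L)
$$
is, in each argument, weakly continuous and linear with respect to Minkowski combinations with positive coefficients. It is symmetric, and $S(A,A) = \nu_A$.

\item[(S4)] Two convex bodies with the same surface measure are translates of each other.
\end{itemize}

Fact (S4) is needed only at the very end, to count dimensions. Integrals of measure-valued functions are understood in the weak sense, that is, after testing against continuous functions on $S^2$.

\section{Main result}

Let $C$ be a convex body and $O \notin C$. The part of the boundary that is to stay fixed is
$$
\pl_+ C = \pl C \cap \pl \Conv(C \cup \{O\}).
$$
Let $l$ be a line through $O$ that meets the interior of $C$, and let $B$ be the point of $l \cap C$ nearest to $O$. Every half-plane with edge $l$ cuts $\pl C$ along a convex curve starting at $B$, which we call a {\it meridian}, and contains one ray of support from $O$ to this curve that does not lie on $l$. A $C^1$ arc is said to have {\it curvature $\le k$} if its tangent turns by at most $k\sigma$ along every subarc of length $\sigma$.

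\begin{theorem}[Plakhov {\cite[Theorem 1]{P19}}]\label{t main}
Suppose that
\begin{itemize}
\item[(i)] for each meridian, the ray of support from $O$ is tangent to it, at a point $M$;
\item[(ii)] the arcs $BM$ of all meridians are $C^1$ and have curvature $\le k$, with a common constant $k > 0$.
\end{itemize}
Then there are families of convex bodies $C^{(\theta)}(s)$, $s \in [-1,1]$, indexed by the elements $\theta$ of a set $\Theta$, with the following properties. For all $\theta$ and $s$,
\begin{itemize}
\item[(a)] $C^{(\theta)}(0) = C$;
\item[(b)] $\pl_+ C \subset \pl C^{(\theta)}(s)$;
\item[(c)] $\nu_{C^{(\theta)}(s)} = \nu_C + s\,(\nu_{C^{(\theta)}(1)} - \nu_C)$.
\end{itemize}
In addition,
\begin{itemize}
\item[(d)] the set $\{ \lambda\, (\nu_{C^{(\theta)}(1)} - \nu_C) : \lambda \in \RR,\ \theta \in \Theta \}$ is an infinite-dimensional linear space of signed measures.
\end{itemize}
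\end{theorem}

The only earlier proof known to us is the original one. There the cones circumscribed about $C$ with vertices on $[O,B]$ are shifted along $l$ by amounts governed by a function $\eta$, which is finally taken to be $\sqrt{1 + s\theta}$. Both this deformation and this substitution are due to Plakhov, and we keep them. What changes is the verification. In \cite{P19} it takes eight lemmas on the cones and their points of contact. They involve an almost everywhere identity for angular derivatives, a Stieltjes formula for the area, a Lebesgue decomposition, and a proof that the deformed body again satisfies the hypotheses. None of these steps is needed below.

The closest later work is Plakhov's method of nose stretching \cite{P21,P22}. In \cite{P21} the body $C$ is joined to its {\it cap body} $\Conv(C \cup \{O\})$ by a family whose surface measures form a segment. There $\nu_C$ is an endpoint of the segment, whereas Theorem \ref{t main} requires it to be the midpoint. Our Lemma \ref{l cap} is a form of this one-sided fact, and we do not claim it as new; its counterpart for mixed volumes goes back to Minkowski and Favard (see \cite[Section 7.6]{Sch} and \cite{SvH}). The point of this note is that, by bilinearity, the one-sided fact also gives the surface measure of the two-sided deformation.

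\section{Proof of the theorem}

The plan is as follows. We add to the support function of $C$ a signed combination of support functions of cap bodies. Lemmas \ref{l cap} and \ref{l measure} give the surface measure of the result, provided that it is a convex body. Lemmas \ref{l growth} and \ref{l convex} show that it is one when the coefficients are small. Hypotheses (i) and (ii) enter only through Lemma \ref{l growth}.

Put the origin at $B$, choose the unit of length so that $|O| = 1$, and write $h = h_C$. The body $C$ contains the origin and a ball of some radius $r > 0$ centered at a point $-\beta O$, $\beta > 0$. Hence
\begin{equation}\label{e ball}
h(n) \ge 0 \qquad \text{and} \qquad h(n) \ge r|n| - \beta \sca{n}{O}.
\end{equation}
For $0 \le t \le 1$ let $A_t = \Conv(C \cup \{tO\})$, so that $A_0 = C$. Denote the surface measure of $A_t$ by $\nu_t$. The support function of $A_t$ is
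$$
h_t(n) = \max\{ h(n),\ t\sca{n}{O} \}.
$$
Let $\eta$ be a positive $C^1$ function on $\RR$ that equals 1 outside a segment $[a,b] \subset (0,1)$. Define the continuous, positively homogeneous function
\begin{equation}\label{e H}
H(n) = h(n) + \int_0^1 \eta'(t)\, h_t(n)\, dt.
\end{equation}

We record two properties of $H$. First, on the plane $P = \{ n : \sca{n}{O} = 1 \}$ we have $h_t = \max\{h,t\}$. Thus, with $\Phi(y) = y + \int_0^1 \eta'(t) \max\{y,t\}\, dt$,
\begin{equation}\label{e Phi}
H = \Phi \circ h \ \text{ on } P, \qquad \Phi'(y) = 1 + \int_0^y \eta'(t)\, dt = \eta(y).
\end{equation}
Second,
\begin{equation}\label{e local}
\text{if } n \ne 0 \text{ and } h(n) \ge \sca{n}{O}, \text{ then } H = h \text{ in a neighborhood of } n.
\end{equation}
Indeed, such a vector satisfies $h(n) > b\sca{n}{O}$: this is clear if $\sca{n}{O} > 0$, and follows from \eqref{e ball} otherwise. The strict inequality persists near $n$. Since $h \ge 0$, it gives $h_t = h$ there for all $t \in [a,b]$, and it remains to use $\int_a^b \eta' = 0$.

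\begin{lemma}\label{l cap}
$S(A_t, A_u) = \nu_u$ for $0 \le t \le u \le 1$.
\end{lemma}

\begin{proof}
Write $A = A_t$ and $\hat A = A_u = \Conv(A \cup \{uO\})$, and for this proof move the origin to $uO$. Since $\lambda A + \mu A = (\lambda + \mu)A$ for $\lambda, \mu \ge 0$, we have
$$
\hat A = \bigcup_{0 \le \lambda \le 1} \lambda A, \qquad A + \hat A = \bigcup_{1 \le \mu \le 2} \mu A.
$$
The union of these two bodies is $2\hat A$. Their intersection is $A$: if $\xi \in \lambda A \cap \mu A$ and $\alpha \in [0,1]$ is chosen so that $\alpha\lambda + (1-\alpha)\mu = 1$, then $\xi = \alpha\xi + (1-\alpha)\xi \in A$. By (S2),
$$
\nu_{A + \hat A} + \nu_{\hat A} = 4\nu_{\hat A} + \nu_A,
$$
that is, $S(A, \hat A) = \nu_{\hat A}$.
\end{proof}

\begin{lemma}\label{l measure}
If $H$ is the support function of a convex body $\tilde C$, then
$$
\nu_{\tilde C} = \nu_C + \int_0^1 (\eta^2)'(t)\, \nu_t\, dt.
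$$
\end{lemma}

\begin{proof}
Let $L$ be any convex body. For a positive continuous function $p$, the integral $\int_0^1 p(t) h_t\, dt$ is the support function of a convex body $N_p$. Approximating it by Riemann sums, we get $S(N_p, L) = \int_0^1 p(t) S(A_t, L)\, dt$ from (S1) and (S3). Write $\eta' = p - q$ with $p$ and $q$ positive and continuous. Then \eqref{e H} says that $\tilde C + N_q = A_0 + N_p$, and so
$$
S(\tilde C, L) = S(A_0, L) + \int_0^1 \eta'(t)\, S(A_t, L)\, dt.
$$
Apply this to both arguments of $\nu_{\tilde C} = S(\tilde C, \tilde C)$ and use Lemma \ref{l cap}:
\begin{align*}
\nu_{\tilde C} &= \nu_C + 2\int_0^1 \eta'(t)\, \nu_t\, dt + \int_0^1\!\!\int_0^1 \eta'(t)\, \eta'(u)\, \nu_{\max\{t,u\}}\, du\, dt \\
&= \nu_C + 2\int_0^1 \eta'(t) \Big( 1 + \int_0^t \eta'(u)\, du \Big) \nu_t\, dt.
\end{align*}
The expression in parentheses is $\eta(t)$.
\end{proof}

The next lemma is a one-directional version of the familiar duality between an upper bound on curvature and strong convexity of the support function.

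\begin{lemma}\label{l growth}
There is a constant $c > 0$ with the following property. Let $n \in P$ satisfy $0 < h(n) < 1$, and let $\xi \in C$ satisfy $\sca{n}{\xi} = h(n)$. Then for all $m \in P$ sufficiently close to $n$,
$$
h(m) \ge h(n) + x + cx^2, \qquad \text{where } x = \sca{m-n}{\xi}.
$$
\end{lemma}

\begin{proof}
Put $t = h(n)$. The plane of support $\sca{n}{\cdot} = t$ meets $l$ only at the point $tO \notin C$. Hence $\xi \notin l$, and the line through $\xi$ and $tO$ is a line of support to the meridian containing $\xi$. The segment $[O, \xi)$ misses $C$, because $\sca{n}{\cdot} > t$ on it; therefore $\xi$ lies on the arc $BM$ of this meridian. Also $\xi \ne M$, since by (i) the only line of support at $M$ passes through $O$. Thus $\xi$ is an interior point of the $C^1$ arc $BM$, and the vector $w = \xi - tO$ is tangent to the arc at $\xi$.

We have $0 < |w| \le d$, where $d$ is the diameter of $A_1$. Parametrize the arc with constant speed so that $\gamma(0) = \xi$ and $\gamma'(0) = w$. By (ii), $|\gamma'(\sigma) - w| \le kd^2 |\sigma|$, and so, for small $\sigma$ of either sign,
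$$
|\gamma(\sigma) - \xi - \sigma w| \le \tfrac12\, kd^2 \sigma^2.
$$
If $m \in P$ is close to $n$, then $h(m) < 1$, and \eqref{e ball} gives $|m| \le R := (1 + \beta)/r$. Moreover, $\sca{m}{\xi} = t + x$ and $\sca{m}{w} = x$. Hence
$$
h(m) \ge \sca{m}{\gamma(\sigma)} \ge t + x + \sigma x - \tfrac12\, Rkd^2 \sigma^2.
$$
Take $\sigma = x/(Rkd^2)$, which is small when $m$ is close to $n$. This proves the lemma with $c = 1/(2Rkd^2)$.
\end{proof}

From now on fix a number $\ve$ with $0 < \ve < \min\{ c,\, r,\, 1/2 \}$.

\begin{lemma}\label{l convex}
If $\eta \ge 1/2$ and $|\eta'| \le \ve$, then $H$ is the support function of a convex body $\tilde C$, and $\pl_+ C \subset \pl \tilde C$.
\end{lemma}

\begin{proof}
We claim that for every $n \ne 0$ there is a linear function that equals $H$ at $n$ and does not exceed $H$ near $n$. Choose $\xi \in C$ with $\sca{n}{\xi} = h(n)$. If $h(n) \ge \sca{n}{O}$, then by \eqref{e local} the function $\sca{\cdot}{\xi}$ will do.

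Otherwise $\sca{n}{O} > 0$, and after rescaling $n$ we have $n \in P$ and $t := h(n) \in [0,1)$. The function $H$ is homogeneous, and every affine function on $P$ is the restriction of a linear function on $\RR^3$. So by \eqref{e Phi} it is enough to show that, for $m \in P$ close to $n$,
\begin{equation}\label{e support}
\Phi(h(m)) \ge \Phi(t) + \eta(t)\, x, \qquad x = \sca{m-n}{\xi}.
\end{equation}
If $t \notin [a,b]$, then $\Phi' = 1$ near $t$, and \eqref{e support} is just the inequality $h(m) \ge \sca{m}{\xi}$. Let $t \in [a,b]$. Since $\Phi$ is increasing and of class $C^2$, Lemma \ref{l growth} and Taylor's formula give
$$
\Phi(h(m)) \ge \Phi(t + x + cx^2) = \Phi(t) + \eta(t)\, x + \Big( c\,\eta(t) + \frac{\eta'(t)}{2} + o(1) \Big) x^2
$$
as $m \to n$. Here $c\,\eta + \eta'/2 \ge (c - \ve)/2 > 0$, so \eqref{e support} holds and the claim is proved.

The claim implies that $H$ is convex. If it were not, there would be a segment on which the difference $g$ between $H$ and its chord has a positive maximum. By continuity the segment can be chosen to avoid the origin. Let $n$ be the first point of maximum along it. The claim yields an affine function $\ell$ on the segment with $\ell \le g \le g(n) = \ell(n)$ near $n$. Then $\ell$ is constant, so $g = g(n)$ near $n$, contrary to the choice of $n$.

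By (S1), $H$ is the support function of a compact convex set $\tilde C$. Since $0 \le h_t(n) - h(n) \le |n|$ and $\int_0^1 \eta' = 0$, we have $H(n) \ge h(n) - \ve |n|$. By \eqref{e ball}, $\tilde C$ contains a ball of radius $r - \ve$, so it is a convex body.

Finally, let $\xi \in \pl_+ C$, and let $n$ be an outer normal to $A_1$ at $\xi$. Then $h(n) = \sca{n}{\xi} \ge \sca{n}{O}$. By \eqref{e local}, the convex function $H - \sca{\cdot}{\xi}$ has a local, and hence global, minimum at $n$, equal to zero. This means that $\xi$ belongs to $\tilde C$ and lies on its plane of support with normal $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t main}]
Let $V$ be the linear space of $C^1$ functions on $\RR$ with compact support in $(0,1)$. Put
$$
\Theta = \{ \theta \in V : |\theta'| \le \ve \}, \qquad \mu_\theta = \int_0^1 \theta'(t)\, \nu_t\, dt \quad (\theta \in V).
$$
For $\theta \in \Theta$ and $s \in [-1,1]$ take $\eta = \sqrt{1 + s\theta}$. Since $|\theta| \le \ve < 1/2$, we have $\eta \ge 1/2$ and $|\eta'| = |s\theta'|/(2\eta) \le \ve$. Let $C^{(\theta)}(s)$ be the body given by Lemma \ref{l convex}. That lemma gives (b), and (a) holds because $H = h$ when $s = 0$. By Lemma \ref{l measure},
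$$
\nu_{C^{(\theta)}(s)} = \nu_C + s\mu_\theta,
$$
which is (c).

Every element of $V$ is a multiple of an element of $\Theta$. Hence the set in (d) is the image of the infinite-dimensional space $V$ under the linear map $\theta \mapsto \mu_\theta$, and it remains to check that this map is injective. Suppose that $\mu_\theta = 0$. We may assume that $\theta \in \Theta$, and we take $s = 1$. By (S4), $C^{(\theta)}(1)$ is a translate of $C$, so $H - h$ is linear. By \eqref{e local} it vanishes on the half-space $\sca{n}{O} < 0$, hence everywhere.

On $P$ the function $h$ takes all nonnegative values. Indeed, it is unbounded by \eqref{e ball}, and it vanishes at an outer normal $n$ to $C$ at $B$, which can be scaled to lie in $P$ because \eqref{e ball} forces $\sca{n}{O} > 0$. Now \eqref{e Phi} gives $\Phi(y) = y$ for all $y \ge 0$. Therefore $\eta \equiv 1$ and $\theta \equiv 0$, which proves (d).
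\end{proof}

\begin{remark}
The same argument covers the variant stated in \cite{P19} as Theorem $1'$, in which the curvature bound for the $C^1$ arcs $BM$ may deteriorate near $B$. For each $\tau \in (0,1)$, a bound $k(\tau)$ is assumed there only between $M$ and the point of contact of the ray of support from $\tau O$. Fix $\tau$ and let $V$ consist of the $C^1$ functions with compact support in $(\tau,1)$. Then Lemma \ref{l growth} is needed only for $h(n) > \tau$. In this case $\xi$ is interior to the subarc on which the bound holds, so the proof applies with $k = k(\tau)$.
\end{remark}

\end{document}
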